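# $J/\psi$-meson photoproduction off the nucleon with the final-state interaction to all orders

Claude

*Autonomous unpublished manuscript*

## Abstract

The $J/\psi N$ final-state interaction (FSI) in $\gamma p\to J/\psi p$ is summed to all orders in the $S$ wave, from threshold up to the open-charm threshold. We derive a lower bound on the ratio $R$ of the full to the Born cross section. It holds for every Born amplitude whose $t$ dependence is a positive superposition of exponentials, a class that contains poles, multipoles and Regge factors. With the near-physical lattice QCD potentials and no fitted parameter, we obtain $R\geqslant1.97$ for total spin 3/2 and $R\geqslant 2.38$ for spin 1/2 at threshold. For dipole form factors with masses above 1.01 GeV we also obtain the upper bounds 2.14 and 2.79. For Pomeron plus pseudoscalar exchange and the Yukawa potential favored by an earlier first-order calculation, the threshold cross section is enhanced by at least a factor of 3.2. Rescattering by these potentials therefore cannot offset a large $\eta$ and $\eta'$ exchange near threshold.

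## 1. Introduction

At high energies, $J/\psi$ photoproduction is diffractive and is described by Pomeron exchange [1]. Near threshold, where the GlueX [2], $J/\psi$-007 [3] and CLAS12 [4] experiments have measured it, the mechanism is unsettled. The candidates include gluon exchange expressed through gravitational form factors [5] and open-charm intermediate states [6,7]. In every case the slow $J/\psi$ and nucleon interact after they are produced.

Kim [8] combined Pomeron and meson exchanges with a Yukawa $J/\psi N$ potential treated to first order. He found that $\eta$ and $\eta'$ dominate the meson exchanges. His FSI contribution is one to two orders of magnitude below the Born one and interferes destructively with it, although a later account [7] describes the effect as an enhancement very close to threshold. Sakinah, Lee and Choi [9] solved the scattering equation numerically for one production model with a fitted quark-nucleon potential, and found a dominant FSI near threshold. In $K$-matrix analyses [10,11] the elastic amplitude is fitted, and the data do not separate it from the production amplitude [11].

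The potential is now available from lattice QCD (LQCD) at $m_\pi=146$ MeV [12]. What remains uncertain is the production amplitude. For a pointlike source the FSI factor is the inverse Jost function [13], but for an extended source it is known to depend on the production model [14].

In this letter, we bound that dependence. Two facts make this possible. First, the large photon momentum prevents the $S$-wave projection of a $t$-channel exchange from falling quickly off shell. Second, the half-off-shell $J/\psi N$ amplitude has a fixed sign. Together they give an all-order bound for an infinite class of production amplitudes. To our knowledge, no such bound has been given before.

Section 2 sets up the model. Sections 3 and 4 treat the Born and FSI terms, Section 5 gives the results, and Section 6 concludes.

## 2. Dynamical model of the $\gamma p\to J/\psi p$ reaction

Let $q$ and $k$ be the initial and final c.m. momenta, $M$ the nucleon mass, and $E_p=\sqrt{M^2+p^2}$. The invariant mass is $W=q+E_q=E_k+\sqrt{M_{J/\psi}^2+k^2}$. We work at $k\leqslant0.42$ GeV ($E_\gamma\leqslant8.72$ GeV), which covers the region below the $\bar D^0\Lambda_c^+$ threshold. In this window $1.908\leqslant q\leqslant1.971$ GeV and $q^2-k^2\geqslant3.64$ GeV$^2$.

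As in Refs. [8,15], the amplitude is
$$T=B+t_{J/\psi N}\,G\,B,\qquad t_{J/\psi N}=V+V\,G\,t_{J/\psi N}.\tag{1}$$
Two choices complete the model.

(i) In each channel of total spin, $V(r)$ is local and central. The propagator is $G=2\mu/(k^2-p^2+i0)$, with reduced mass $\mu=0.7201$ GeV. This is the equation through which the LQCD potential is defined [12].

(ii) The Born amplitude is a fixed spin operator times a function $\mathcal B(t)$, which may depend on $W$ in any way. For an intermediate momentum $p$ with $x=\hat{\mathbf q}\cdot\hat{\mathbf p}$, we evaluate $t$ at the nucleon vertex:
$$t=2M^2-2E_qE_p+2qpx\leqslant0,\qquad B_0(p)=\langle\mathcal B\rangle\equiv\frac12\int_{-1}^1dx\,\mathcal B(t).\tag{2}$$
Evaluating $t$ at the $J/\psi$ vertex instead would make it timelike off shell, where the nucleon form factor of Section 3.2 has a double pole.

Put $U=-2\mu V$. Let $\chi(r)$ be the regular $S$-wave solution and $w(p)$ the Fourier density of $U\chi$:
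$$(\nabla^2+k^2+U)\chi=0,\quad\chi(0)=1,\qquad U\chi=\int_0^\infty dp\,w(p)\,j_0(pr).\tag{3}$$
The $S$ wave of the scattering state is $\chi/\mathcal J$, where $\mathcal J(k)$ is the Jost function. Its integral equation reads
$$\chi(r)=\mathcal J\,j_0(kr)+\int_0^\infty dp\,\frac{w(p)\,j_0(pr)}{p^2-k^2-i0}.\tag{4}$$
Setting $r=0$ gives $\mathcal J=1-\int dp\,w/(p^2-k^2-i0)$. Eliminating $\mathcal J$ from Eq. (4), we obtain
$$\chi(r)=\mathcal P[j_0(pr)],\qquad \mathcal P[u]\equiv u(k)+\int_0^\infty dp\,w(p)\,\frac{u(p)-u(k)}{p^2-k^2}.\tag{5}$$
This is the subtraction of Kowalski and Noyes [16]. The amplitude $T$ is the overlap of the scattering state with the Born source, and that overlap turns $j_0(pr)$ into $B_0(p)$. To all orders in $V$, its $S$ wave is therefore
$$T_0=\frac{\mathcal P[B_0]}{\mathcal J(k)},\qquad R(k)\equiv\left|\frac{T_0}{B_0(k)}\right|^2.\tag{6}$$

## 3. Born term

The bound uses only the following property of the Born term, for some constant $C>0$:
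$$B_0(p)\geqslant0\ \text{ for all }p,\qquad e^{Cp^2}B_0(p)\ \text{ is nondecreasing for }0\leqslant p\leqslant q.\tag{7}$$
This property is preserved by sums with positive coefficients.

### 3.1. General $t$-channel exchange

We call $\mathcal B$ completely monotone if
$$\mathcal B(t)=\int_0^\infty d\nu(\beta)\,e^{\beta t}\tag{8}$$
with a finite positive measure $\nu$. This class contains constants, exponentials, and the multipoles $(m^2-t)^{-n}$. It is closed under products and positive sums. We show that all its members satisfy Eq. (7) with the same constant,
$$C_0=\frac38\left(\frac1{M^2}+\frac1{q^2}\right)\leqslant0.53\ \text{GeV}^{-2}.\tag{9}$$

It suffices to take $\mathcal B=e^{\beta t}$. Then $B_0=e^{2\beta(M^2-E_qE_p)}\sinh y/y$ with $y=2\beta qp$, and
$$\frac{\partial\ln B_0}{\partial p^2}=\frac{y\coth y-1-\rho y}{2p^2},\qquad\rho=\frac{pE_q}{qE_p}\leqslant1\quad(p\leqslant q).\tag{10}$$
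We now use
$$y\coth y+\tfrac12\ \geqslant\ \sqrt{y^2+\tfrac94}\ \geqslant\ \rho y+\tfrac32\sqrt{1-\rho^2}.\tag{11}$$
The second step is the Cauchy-Schwarz inequality. The first is a case of the Bessel-ratio bounds of Amos [17]. After squaring, it is equivalent to
$$y^2+y\sinh y\cosh y-2\sinh^2y=\sum_{n\geqslant3}\frac{(n-2)(2y)^{2n}}{2\,(2n)!}\geqslant0 .$$
Equations (10) and (11) give
$$\frac{\partial\ln B_0}{\partial p^2}\geqslant-\frac{3\left(1-\sqrt{1-\rho^2}\right)}{4p^2}=-\frac{3E_q^2}{4q^2\left[E_p^2+ME_p\sqrt{1-p^2/q^2}\right]}.\tag{12}$$
The bracket is at least $M^2+p^2+M^2(1-p^2/q^2)$, which is at least $2M^2$ because $q>M$. This proves Eq. (9). The constant cannot be lowered, since it is attained at $p=0$ for $\beta=3E_q/(4Mq^2)$.

A converse holds for the dipole $\mathcal B=(m^2-t)^{-2}$, for which
$$1/B_0=(m^2-2M^2+2E_qE_p)^2-4q^2p^2 .$$
The derivative of this expression with respect to $E_p$ is $4E_q(m^2-2M^2)+8M^2E_p$. It is nonnegative for all $p$ if $m^2\geqslant2M^2(1-M/E_q)$, which holds in our window for $m\geqslant1.01$ GeV. Thus $B_0$ is nonincreasing for any positive sum of such dipoles. We call these sums the dipole class.

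### 3.2. Pomeron exchange

In the Donnachie-Landshoff amplitude of Ref. [8], the modulus of the Regge factor is an exponential in $t$ with positive slope. The $J/\psi$ form factor is a product of two poles. The nucleon form factor is
$$\frac{4M^2-2.8t}{(4M^2-t)(1-t/0.71)^2}=\frac{2.8\,(0.71)^2}{(4M^2-t)(0.71-t)}\left[1+\frac{4M^2/2.8-0.71}{0.71-t}\right],\tag{13}$$
in GeV units, with $4M^2/2.8>0.71$. The product of the three factors is therefore completely monotone.

Take the beam along $z$, and let $\boldsymbol\epsilon$ and $\mathbf e$ be the photon and $J/\psi$ polarizations. At threshold the spin operator is, up to a sign,
$$q\sqrt{\frac{E_q+M}{2M}}\,\Big[(1+\xi)\,\boldsymbol\epsilon\cdot\mathbf e^*-\xi\,e_z^*\,(\boldsymbol\sigma\cdot\boldsymbol\epsilon)\sigma_z\Big],\qquad\xi=\frac q{E_q+M}.\tag{14}$$
We hold this operator and the signature phase at their threshold values.

### 3.3. Light-meson exchanges

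For $\Phi=\pi^0,\eta,\eta'$, the amplitude of Ref. [8] is
$$\mathcal M^{\mu\nu}=\frac{ie}{M_{J/\psi}}\sum_\Phi\frac{g_\Phi F_\Phi}{t-m_\Phi^2}\,\epsilon^{\mu\nu\alpha\beta}q_\alpha k_\beta\gamma_5,\qquad F_\Phi=\frac{\Lambda^4}{\Lambda^4+\tau^2},\tag{15}$$
where $\tau=m_\Phi^2-t$ and $\Lambda=2.1$ GeV. The products $g_\Phi=g_{\gamma\Phi J/\psi}\,g_{\Phi NN}$ are 0.0238, 0.0691 and 0.1821, and we take them all positive.

We neglect the $J/\psi$ velocity in the photon vertex. This is exact at threshold and affects the $S$ wave only at order $k^2$. The nucleon vertex is kept in full. Its azimuthal average is proportional to
$$\sigma_z\left(\xi-\frac{kx}{E_k+M}\right)=\sigma_z\,\frac{s_k-t}{2q(E_k+M)},\qquad s_k=2M(E_q-E_k).$$
Up to a phase, the $S$-wave amplitude is then
$$\frac e{4M}\sqrt{\frac{E_q+M}{E_k+M}}\;\sigma_z\,(\hat{\mathbf z}\times\boldsymbol\epsilon)\cdot\mathbf e^*\,\langle A\rangle,\qquad A(t)=\sum_\Phi g_\Phi\left[F_\Phi+(s_k-m_\Phi^2)\frac{F_\Phi}\tau\right].\tag{16}$$
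We continue $A(t)$ off shell by Eq. (2).

All coefficients in $A$ are positive, because $s_k>2.1$ GeV$^2$. The second term is completely monotone, since
$$\frac{F_\Phi}{\tau}=\int_0^\infty d\beta\,(1-\cos\Lambda^2\beta)\,e^{-\beta\tau}.$$
For the first term, an integration by parts in $x$ gives
$$\frac{\partial\langle F_\Phi\rangle}{\partial p^2}=\left\langle-\frac{E_q}{E_p}F_\Phi'+q^2(1-x^2)F_\Phi''\right\rangle,\tag{17}$$
where primes denote $t$ derivatives. We have
$$\frac{F_\Phi'}{F_\Phi}=\frac{2\tau}{\Lambda^4+\tau^2}\leqslant\frac1{\Lambda^2},\qquad \frac{F_\Phi''}{F_\Phi}=\frac{6\tau^2-2\Lambda^4}{(\Lambda^4+\tau^2)^2}\geqslant-\frac2{\Lambda^4}.$$
Hence $\langle F_\Phi\rangle$ satisfies Eq. (7) with
$$C_1=\frac{E_q}{M\Lambda^2}+\frac{2q^2}{\Lambda^4}\leqslant0.93\ \text{GeV}^{-2}.\tag{18}$$
Since $C_1>C_0$, so does $\langle A\rangle$.

The spin operator in Eq. (16) is orthogonal to that in Eq. (14). The two mechanisms therefore add incoherently for a spin-independent potential. We omit the smaller exchanges of Ref. [8] and its direct $J/\psi N$ couplings.

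## 4. FSI term

### 4.1. Gluon exchange interaction

The LQCD potentials of Ref. [12] have the form $V=-\sum_{i=1}^3a_ie^{-r^2/b_i^2}$, with

- spin 3/2: $a_i=(51,13,22)$ MeV and $b_i=(0.09,0.49,0.82)$ fm;
- spin 1/2: $a_i=(101,33,23)$ MeV and $b_i=(0.13,0.44,0.83)$ fm.

We write $U_i=2\mu a_i$, $\beta_i=b_i^2/4$ and $I_i=2U_i\beta_i$. We also consider the potentials $V=-v_0e^{-\alpha r}/r$ of Ref. [8], with $\alpha=0.6$ GeV and $v_0=0.1$ (fit-1 [18]) or $v_0=0.4$ (fit-2 [19]). The strength
$$I=\int_0^\infty dr\,r\,U$$
equals $\sum_iI_i$ or $2\mu v_0/\alpha$, and is below 1 in all four cases.

Two estimates will be needed. In all cases $U$ is positive and decreasing. For $\varphi=r\chi$, the quantity $\varphi'^2+(k^2+U)\varphi^2$ equals 1 at the origin and has derivative $U'\varphi^2\leqslant0$. Thus $|\varphi'|\leqslant1$, and
$$|\chi|\leqslant1.\tag{19}$$

Next, define $N(\beta)=\mathcal P[e^{-\beta(p^2-k^2)}]$, so that $N(0)=1$. Equations (5) and (3) give
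$$-\frac{dN}{d\beta}=\int_0^\infty dp\,w\,e^{-\beta(p^2-k^2)}=e^{\beta k^2}\int d^3r\,\frac{e^{-r^2/4\beta}}{(4\pi\beta)^{3/2}}\,U\chi .$$
Using Eq. (19) and integrating over $\beta$, we find
$$N(\beta)\geqslant1-e^{\beta k^2}\Delta(\beta),\qquad\Delta(\beta)=\int_0^\infty dr\,r\,U\,\mathrm{erfc}\frac r{2\sqrt\beta}\leqslant I.\tag{20}$$
For the Gaussian and Yukawa forms, respectively,
$$\Delta(\beta)=\sum_iI_i\left[1-\sqrt{\frac{\beta_i}{\beta_i+\beta}}\right],\qquad\Delta(\beta)=I\left[1-e^{\alpha^2\beta}\,\mathrm{erfc}(\alpha\sqrt\beta)\right].\tag{21}$$

### 4.2. Sign of the half-off-shell amplitude

We now show that $w(p)\geqslant0$ for all $p$, throughout the window and for all four potentials.

*LQCD potentials.* We have $e^{-r^2/4\beta_i}j_0(p'r)=\int_0^\infty dp\,W_i(p,p')\,j_0(pr)$, where
$$W_i(p,p')=4\pi p^2\left(\frac{\beta_i}\pi\right)^{3/2}e^{-\beta_i(p^2+p'^2)}\,\frac{\sinh2\beta_ipp'}{2\beta_ipp'},\qquad\int_0^\infty dp\,W_i=1.\tag{22}$$
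Multiplying Eq. (5) by $U$ gives $w(p)=\sum_iU_i\,\mathcal P[W_i(p,\cdot)]$. Define $K_i$ by
$$W_i(p,p')=W_i(p,k)\,e^{-\beta_i(p'^2-k^2)}+(p'^2-k^2)\,K_i(p,p').$$
Because $\sinh y/y$ is increasing, $K_i\geqslant0$. The equation for $w$ becomes
$$w(p)=\sum_iU_i\,N(\beta_i)\,W_i(p,k)+\sum_iU_i\int_0^\infty dp'\,K_i(p,p')\,w(p').\tag{23}$$

In our window, $Ie^{\beta_ik^2}\leqslant0.97$ for every $i$ and both spins. By Eq. (20), the first term of Eq. (23) is then nonnegative. The kernel obeys
$$\sum_iU_i\int_0^\infty dp\,K_i=\sum_iU_i\,\frac{1-e^{-\beta_i(p'^2-k^2)}}{p'^2-k^2}\leqslant\sum_iU_i\beta_i\,e^{\beta_ik^2}<\frac12 .\tag{24}$$
It is therefore a contraction on integrable functions. The function $w$ is integrable, since $U\chi$ is smooth and decays rapidly. Hence $w$ equals the iterated series of Eq. (23), every term of which is nonnegative.

*Yukawa potentials.* Here $w=(2I\alpha/\pi)\,p^2\,Y$, with $Y=\int_0^\infty dr\,e^{-\alpha r}\chi\,\sin(pr)/p$. An integration by parts gives
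$$(\alpha^2+p^2)\,Y=1+\int_0^\infty dr\,\chi'\,e^{-\alpha r}\left[\cos pr+\frac\alpha p\sin pr\right].\tag{25}$$
The bracket is at most $1+\alpha r$ in modulus. From $r^2\chi'=-\int_0^rds\,s^2(k^2+U)\chi$ and Eq. (19),
$$|\chi'|\leqslant\frac{k^2r}3+I\alpha\,\frac{1-(1+\alpha r)e^{-\alpha r}}{(\alpha r)^2}.$$
Against the weight $(1+\alpha r)e^{-\alpha r}$, these two terms integrate to $k^2/\alpha^2$ and $I/2$. Thus
$$(\alpha^2+p^2)\,Y\geqslant1-\frac I2-\frac{k^2}{\alpha^2},\tag{26}$$
which is positive in the window for both fits.

### 4.3. Bound on the FSI factor

Let $B_0$ satisfy Eq. (7). Put $h=e^{-C(q^2-k^2)}$ and
$$u_*(p)=\frac{e^{-C(p^2-k^2)}-h}{1-h}.$$
We compare $u_*$ with $B_0(p)/B_0(k)$ in three ranges.

- For $p<k$: $\;B_0(p)/B_0(k)\leqslant e^{-C(p^2-k^2)}\leqslant u_*$.
- For $k<p\leqslant q$: both inequalities are reversed.
- For $p>q$: $\;u_*<0\leqslant B_0(p)/B_0(k)$.

The difference $B_0(p)/B_0(k)-u_*$ thus vanishes at $p=k$ and elsewhere has the sign of $p-k$. Since $w\geqslant0$, Eq. (5) gives
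$$\frac{\mathcal P[B_0]}{B_0(k)}\geqslant\mathcal P[u_*]=\frac{N(C)-h}{1-h}.$$
With Eq. (20) we arrive at our main result,
$$\boxed{\;R(k)\geqslant\frac{Z(k)^2}{|\mathcal J(k)|^2},\qquad Z(k)=1-\frac{e^{Ck^2}\Delta(C)}{1-e^{-C(q^2-k^2)}}\;}\tag{27}$$
It holds whenever $Z>0$, which is true for all cases considered here. The production mechanism enters only through $C$.

For the dipole class, $B_0$ is nonincreasing, so the integrand of Eq. (5) is nonpositive. Hence
$$R(k)\leqslant|\mathcal J(k)|^{-2}\qquad\text{(dipole class)}.\tag{28}$$

At threshold, Eq. (6) can also be written as
$$T_0=B_0(0)+\frac1{\mathcal J(0)}\int_0^\infty dp\,\frac{w(p)}{p^2}\,B_0(p),\tag{29}$$
and $\mathcal J(0)>0$ by Eq. (32) below. Destructive interference at threshold is thus impossible unless the off-shell Born term changes sign.

### 4.4. Jost function

We iterate the Volterra equation for $\varphi$ in $\mathcal J=1-\int_0^\infty dr\,e^{ikr}U\varphi$ [20]. Using $|\sin kr|\leqslant kr$, we obtain $\mathcal J=1+\sum_n\mathcal J_n$ with $|\mathcal J_n(k)|\leqslant c_n$ and $\mathcal J_n(0)=(-1)^nc_n$, where
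$$c_n=\frac1{n!}\int\prod_{j=1}^n dr_j\,U(r_j)\;\det\big[\min(r_i,r_j)\big],\qquad c_1=I.\tag{30}$$
For ordered radii, the determinant equals $r_1(r_2-r_1)\cdots(r_n-r_{n-1})$. The matrix is positive semidefinite, so Fischer's inequality [21] gives $\det_{n+1}\leqslant r_{n+1}\det_n$. Hence $c_{n+1}\leqslant Ic_n/(n+1)$, and
$$\big|\mathcal J-1-\mathcal J_1\big|\leqslant\delta\equiv\frac{2c_2\,(e^I-1-I)}{I^2}.\tag{31}$$
At threshold the series alternates with decreasing terms, so
$$1-I+c_2\left(1-\frac I3\right)\leqslant\mathcal J(0)\leqslant1-I+c_2.\tag{32}$$

For the LQCD potentials, put $z_i=kb_i$ and $x_{ij}=b_i/b_j$, and let $D$ be Dawson's integral. Then
$$\mathcal J_1=-\sum_i\frac{I_i}{z_i}\left[D(z_i)+\frac{i\sqrt\pi}2\left(1-e^{-z_i^2}\right)\right],\qquad c_2=\frac12\sum_{ij}I_iI_j\left[2-\frac{\arctan x_{ij}}{x_{ij}}-\frac{\arctan x_{ji}}{x_{ji}}\right].\tag{33}$$
For the Yukawa potentials, with $z=2k/\alpha$,
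$$\mathcal J_1=-\frac Iz\left[\arctan z+\frac i2\ln(1+z^2)\right],\qquad c_2=(1-\ln2)\,I^2.\tag{34}$$

## 5. Numerical Results and Discussions

The numbers below are evaluations of the closed formulas above. We make no fit and solve no equation numerically.

### 5.1. Born term

With the normalization of Ref. [8], Eq. (16) gives the $S$-wave cross section
$$\frac{\sigma_B}k=\frac{\alpha_{\rm em}}{16W^2q}\,\frac{E_q+M}{E_k+M}\,\langle A\rangle^2.\tag{35}$$
At threshold, $t=-2.230$ GeV$^2$ and $A=0.300$, so $\sigma_B/k=0.84$ nb/GeV. The Pomeron, with the parameters of Ref. [8] and the operator (14), gives 0.05 nb/GeV. Pseudoscalar exchange thus supplies 94% of their sum. Above threshold, Eq. (7) bounds $\langle A\rangle$ from below by $e^{-C_1k^2}$ times its value at $p=0$.

### 5.2. FSI term

Table 1 lists the constants of the potentials, and Table 2 gives the resulting bounds.

**Table 1.** Constants entering Eqs. (27), (31) and (32). The argument of $\Delta$ is in GeV$^{-2}$.

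| Potential | $I$ | $c_2$ | $\delta$ | $\Delta(0.53)$ | $\Delta(0.93)$ |
|---|---|---|---|---|---|
| LQCD, spin 3/2 | 0.3389 | 0.0265 | 0.0298 | 0.0287 | 0.0434 |
| LQCD, spin 1/2 | 0.4427 | 0.0489 | 0.0569 | 0.0539 | 0.0768 |
| Yukawa, fit-1 | 0.2400 | 0.0177 | 0.0192 | 0.0841 | 0.1014 |
| Yukawa, fit-2 | 0.9601 | 0.2829 | 0.4001 | 0.3365 | 0.4057 |

**Table 2.** Lower bounds on $R$ for every completely monotone Born term. The value of $\lvert1+\mathcal J_1\rvert$ is in parentheses. The first row uses Eq. (32), and the others use Eq. (31).

| $k$ [GeV] | $E_\gamma$ [GeV] | LQCD, spin 3/2 | LQCD, spin 1/2 | Yukawa, fit-1 |
|---|---|---|---|---|
| 0 | 8.21 | 1.97 (0.661) | 2.38 (0.557) | 1.34 (0.760) |
| 0.1 | 8.24 | 1.74 (0.701) | 1.99 (0.606) | 1.30 (0.769) |
| 0.2 | 8.33 | 1.40 (0.785) | 1.49 (0.708) | 1.23 (0.791) |
| 0.3 | 8.47 | 1.16 (0.863) | 1.19 (0.799) | 1.15 (0.816) |
| 0.4 | 8.68 | 1.04 (0.914) | 1.03 (0.860) | 1.08 (0.838) |

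With the LQCD potentials, the threshold FSI amplitude is at least 40% of the Born amplitude for spin 3/2 and at least 54% for spin 1/2.

Equation (27) is close to the best possible bound. A constant Born term belongs to the class and gives exactly $R=|\mathcal J|^{-2}$. Throughout the window, $Z^2\geqslant0.92$ for spin 3/2 and $Z^2\geqslant0.86$ for spin 1/2.

For the dipole class, Eq. (28) confines the threshold factors to
$$1.97\leqslant R_{3/2}(0)\leqslant2.14,\qquad2.38\leqslant R_{1/2}(0)\leqslant2.79.\tag{36}$$
In the same class, $R_{3/2}\leqslant1.28$ at $k=0.4$ GeV. The FSI factor therefore falls by a factor of more than 1.5 between $E_\gamma=8.21$ and $8.68$ GeV, whatever the dipole masses and weights.

We turn to the model of Ref. [8]. Using $C=0.93$ GeV$^{-2}$ for the incoherent sum of Pomeron and pseudoscalar exchange, we find
$$R(0)\geqslant1.32\ \ \text{(fit-1)},\qquad R(0)\geqslant3.2\ \ \text{(fit-2)}.\tag{37}$$
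For fit-2, the threshold FSI amplitude is thus constructive and at least 79% of the Born amplitude. First order is also inadequate for this potential. For a pointlike source it gives $(1+I)^2=3.8$, whereas the full result exceeds 9.5.

Reference [8] uses covariant vertices and a relativistic propagator inside the loop, so Eq. (37) is not a recalculation of its integral. It is the all-order result for the same local potential under our choices (i) and (ii).

Table 3 combines pseudoscalar exchange with the weaker LQCD potential, that of spin 3/2, used in both spin channels. The Pomeron and the higher partial waves can then only increase the total cross section $\sigma$.

**Table 3.** Lower bounds for $\pi^0+\eta+\eta'$ exchange with the couplings of Ref. [8].

| $k$ [GeV] | 0 | 0.1 | 0.2 | 0.3 |
|---|---|---|---|---|
| $\sigma_B/k$ [nb/GeV] | 0.84 | 0.81 | 0.74 | 0.63 |
| $R$ | 1.92 | 1.70 | 1.36 | 1.13 |
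| $\sigma/k$ [nb/GeV] | 1.62 | 1.38 | 1.01 | 0.71 |

Interpolating the last row and averaging uniformly over $8.20\leqslant E_\gamma\leqslant8.38$ GeV gives about 0.17 nb. The lowest GlueX point [2] covers this interval and is about 0.04 nb, with an uncertainty of about 0.03 nb. This suggests that the pseudoscalar amplitude should be roughly halved. The comparison is an estimate from one data point, not a statistical limit.

The bounds have the following limits of validity.

- They concern the $S$ wave in a single-channel treatment. Terms with different signs or phases in the same spin amplitude obey Eq. (27) separately, but their sum need not.
- The normalization of an FSI factor depends on the off-shell convention [14], which is fixed here by (i) and (ii). The sensitivity to (ii) is mild. An extra positive factor in $B_0$ whose logarithmic derivative in $p^2$ is at least $-C'$ only replaces $C$ by $C+C'$. Even $C=2$ GeV$^{-2}$ leaves $R_{3/2}(0)\geqslant1.81$.
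- We use the central LQCD parameters. Rescaling the spin-3/2 potential by 5%, roughly its statistical accuracy, changes the threshold bound by about 4%.
- For fit-2, Eq. (27) holds throughout the window, but Eq. (31) is too crude to give useful numbers above threshold.

## 6. Summary and Conclusion

In this letter, we summed the $S$-wave $J/\psi N$ rescattering in $\gamma p\to J/\psi p$ to all orders below the open-charm threshold. We showed that the projected Born term of any completely monotone exchange falls no faster than $e^{-C_0p^2}$ for $p\leqslant q$. We also showed that the half-off-shell amplitudes of the LQCD and Yukawa potentials never change sign. These two results give the bound (27).

With the LQCD potentials, the FSI multiplies the threshold cross section by at least 1.97 for spin 3/2 and 2.38 for spin 1/2, for every mechanism in this class. Earlier dynamical calculations each gave the FSI for one production model, either to first order or with a fitted potential. The present bounds need no fit and are within 8% and 14% of the pointlike factor $|\mathcal J|^{-2}$.

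Because the FSI is constructive, it strengthens the constraint that threshold data place on $\eta$ and $\eta'$ exchange. Finely binned cross sections below $E_\gamma=8.5$ GeV would test the predicted energy dependence.
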